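# The $A^A$ theorem by taking logarithms three times

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farley and Grätzer proved that a finite poset $A$ is determined by the poset $A^A$ of its order-preserving self-maps, and Grätzer then gave two shorter proofs. We give a simpler one. To every finite poset $X$ we attach, without making any choices, a poset $\log X$ that obeys the usual logarithm laws for products and powers. Applying $\log$ three times to $A^A$ and cancelling recovers $A$. The only outside result used is Lovász's cancellation law, whose short proof is included.

## 1. Introduction

For posets $X$ and $Y$, let $X^Y$ be the set of order-preserving maps $Y\to X$, ordered pointwise.

**Theorem 1** (Farley and Grätzer [6]). *Let $A$ and $B$ be finite nonempty posets. If $A^A\cong B^B$, then $A\cong B$.*

### Previous results

The question goes back to Duffus's 1978 thesis and is stated in [1, p. 90]. Duffus and Wille [3] settled the case where both posets are connected. Farley settled the cases where one of them is connected [4] or has height one [5].

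I know of three proofs of the full theorem. Each attaches a kind of logarithm to an interval of maximum height. Each must then deal with the fact that different intervals have different logarithms.

- Farley and Grätzer [6] **select** one interval. To do so, they construct a linear ordering of isomorphism types compatible with products and powers. This uses Hashimoto's refinement theorem and McKenzie's normal form.
- Grätzer's first proof [7, §3], the simplest of the three, **averages** over the intervals. An average of posets is not a poset. The proof therefore introduces an algebra of formal rational combinations, and extends height, cancellation and the averaging operation to its positive elements.
- The second proof in [7, §4], credited there to ChatGPT, **sums** over the intervals. The logarithm laws then acquire integer factors. These are eliminated using three invariants and homomorphism counts.

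### What is new

We replace these devices by one rule: *keep each connected component with the largest multiplicity with which it occurs in any of the local logarithms.* The result is an ordinary poset, it depends on no choices, and it satisfies the logarithm laws exactly (Proposition 2).

There are two further savings. We use single points instead of intervals. We also examine $X^Y$ only for connected $Y$, where the relevant points are constant maps.

| Ingredient | [6] | [7, §3] | [7, §4] | Here |
|---|---|---|---|---|
| Unique factorization and normal forms | yes | no | no | no |
| An ordering of isomorphism types | yes | no | no | no |
| Formal linear combinations of posets | yes | yes | no | no |
| Counting the intervals of maximum height | no | yes | yes | no |
| Describing those intervals for a disconnected exponent | yes | yes | yes | no |

The other ideas are borrowed, and are proved again below. The use of irreducible elements as a logarithm goes back to Duffus and Rival [2]; our $L(x)$ is a pointed form of the version in [7]. The use of longest chains to find constant maps appears in [4, 6, 7]. The closing cancellations are those of [7, §3], now carried out with actual posets.

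## 2. The logarithm

All posets are finite. The posets $A,B,X,Y,Z$ are nonempty, but logarithms may be empty. We write $+$ for disjoint union.

For a connected poset $C$, let $m_C(P)$ be the number of connected components of $P$ isomorphic to $C$. These numbers determine $P$ up to isomorphism and are additive under $+$. Hence a common summand can be cancelled. So can a common factor:

**Cancellation law** (Lovász [8]; proved in the Appendix). *If $X\times Z\cong Y\times Z$, then $X\cong Y$.*

The *depth* $d(x)$ of $x\in X$ is the largest $n$ for which there is a chain $x=x_0<\dots<x_n$. A *root* of $X$ is an element of greatest depth, that is, the bottom of a longest chain. Roots are minimal elements.

Write $[x,p)=\{q : x\le q<p\}$, and let
$$L(x)=\{\,p>x : [x,p)\text{ has a greatest element}\,\}.$$
For $p\in L(x)$, call that greatest element $p^-$. We give $L(x)$ the **reverse** of the order of $X$. Inequality signs will always refer to the original order.

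**Definition.** The poset $\log X$ is defined, up to isomorphism, by
$$m_C(\log X)=\max\{\,m_C(L(x)) : x\text{ is a root of }X\,\}\qquad\text{for every connected }C.$$

For example, let $\mathbf n$ denote the $n$-element chain. The poset $X=\mathbf 3+(\mathbf 2\times\mathbf 2)$ has two roots, with $L(x)\cong\mathbf 2$ for one and $L(x)\cong\mathbf 1+\mathbf 1$ for the other. So $\log X\cong\mathbf 2+\mathbf 1+\mathbf 1$.

If $X$ is not an antichain, then $\log X$ is nonempty, because a longest chain $x_0<x_1<\cdots$ has $x_1\in L(x_0)$.

**Proposition 2.** *For all $X$ and $Y$:*

(a) $\log(X\times Y)\cong\log X+\log Y$;

(b) $\log(X^Y)\cong Y\times\log X$;

(c) $\log(X+\log X)\cong\log X$.

*Proof of (a).* Each step of a chain in $X\times Y$ raises a coordinate, and the coordinates can be raised one at a time. So $d(x,y)=d(x)+d(y)$, and the roots of $X\times Y$ are the pairs of roots.

If $p>x$ and $q>y$, then $(p,y)$ and $(x,q)$ lie in $[(x,y),(p,q))$ and have no common upper bound there. Thus $(p,q)\notin L(x,y)$. So $L(x,y)$ consists of the points $(p,y)$ with $p\in L(x)$ and the points $(x,q)$ with $q\in L(y)$. Points of different kinds are incomparable, and therefore
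$$m_C(L(x,y))=m_C(L(x))+m_C(L(y)).$$
Now take the maximum over the roots $x$ and $y$, which vary independently.

*Proof of (b).* Since $X^{Y+Z}\cong X^Y\times X^Z$, part (a) lets us assume that $Y$ is connected. Write $\bar x$ for the constant map with value $x$.

*Step 1: the roots of $X^Y$ are the maps $\bar x$ with $x$ a root of $X$.*

Each step of a chain in $X^Y$ raises at least one value, so
$$d(f)\le\sum_{y\in Y}d(f(y)).$$
Equality holds for constant maps. Indeed, if $p<q$, we can climb from $\bar p$ to $\bar q$ in $|Y|$ steps, each time raising the value at a point that is maximal among those still sent to $p$.

Hence $\bar x$ is a root whenever $x$ is, and every value of a root $f$ is a root. Comparable roots are equal and $Y$ is connected, so such an $f$ is constant.

*Step 2: $L(\bar x)\cong Y\times L(x)$.*

For $y\in Y$ and $p\ge x$, let $p_y\in X^Y$ take the value $p$ on $\{z: z\ge y\}$ and the value $x$ elsewhere. For every $g\ge\bar x$ in $X^Y$,
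$$p_y\le g\iff p\le g(y).\tag{1}$$

Let $g\in L(\bar x)$. Choose $y$ with $g^-(y)<g(y)$, and put $p=g(y)$. By (1), $p_y\le g$ and $p_y\not\le g^-$, so $g=p_y$. If $q\in[x,p)$, then $q_y\in[\bar x,g)$, so $q\le g^-(y)$. Thus $g^-(y)$ is the greatest element of $[x,p)$, and $p\in L(x)$.

Conversely, let $p\in L(x)$ and $y\in Y$. By (1), every $g\in[\bar x,p_y)$ has $g(y)<p$, and hence $g(y)\le p^-$. Lowering the single value of $p_y$ at $y$ to $p^-$ gives an order-preserving map, which is therefore the greatest element of $[\bar x,p_y)$. So $p_y\in L(\bar x)$.

Thus $(y,p)\mapsto p_y$ maps $Y\times L(x)$ onto $L(\bar x)$. For $p,q>x$, (1) shows that $p_y\ge q_z$ exactly when $y\le z$ and $p\ge q$. Since $L(x)$ and $L(\bar x)$ carry the reverse orders, the map is an isomorphism.

*Step 3: taking maxima.*

For any poset $P$, the components of $Y\times P$ are the products $Y\times C$ with $C$ a component of $P$. By the cancellation law, $m_{Y\times C}(Y\times P)=m_C(P)$ for every connected $C$. Steps 1 and 2 now give
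$$m_{Y\times C}\bigl(\log(X^Y)\bigr)=\max_{x\text{ a root}}m_C(L(x))=m_{Y\times C}(Y\times\log X).$$
Neither $\log(X^Y)$ nor $Y\times\log X$ has components of any other form, so they are isomorphic.

*Proof of (c).* A chain in $L(x)$ can be lengthened in $X$ by adding $x$. So every chain of $\log X$ is shorter than a longest chain of $X$. Hence $X+\log X$ has the same roots as $X$, with the same posets $L(x)$. ∎

## 3. Proof of Theorem 1

The constant maps form a copy of $A$ in $A^A$, so $A^A$ is an antichain exactly when $A$ is. In that case $B$ is also an antichain, and $|A|^{|A|}=|B|^{|B|}$ gives $|A|=|B|$.

Otherwise $R=\log A$ and $S=\log B$ are nonempty. Apply $\log$ three times to $A^A\cong B^B$, using (b), then (a), then (c):
$$
\begin{aligned}
A\times R&\cong B\times S,\\
R+\log R&\cong S+\log S,\\
\log R&\cong\log S.
\end{aligned}
$$
The last two lines give $R\cong S$. The first line and the cancellation law then give $A\cong B$. ∎

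## 4. A by-product: iterated exponentials

The proof of Theorem 1 is complete. The same logarithm also gives the extension proved in [6, §7], which is not treated in [7]. Write $X^{\times k}$ for the product and $kX$ for the sum of $k$ copies of $X$.

**Theorem 3** (Farley and Grätzer [6]). *Fix integers $n\ge1$, $r_i\ge0$ and $s_i\ge1$ for $1\le i\le n$. Put*
$$E_0=A,\qquad D_i=A^{\times r_i}\times E_{i-1}^{\times s_i},\qquad E_i=A^{D_i}.$$
*Then $E_n$ determines $A$ up to isomorphism.*

*Proof.* The poset $E_n$ is an antichain exactly when $A$ is, and then $|E_n|$ is a strictly increasing function of $|A|$.

Otherwise put $R=\log A$, $k=r_1+s_1$ and $W_i=\log\log E_i$. For $i\ge1$, Proposition 2 gives
$$\log E_i\cong D_i\times R,\qquad W_i\cong s_i\log E_{i-1}+r_iR+\log R.\tag{2}$$
For $i\ge2$, the poset $D_{i-1}$ is not an antichain, so $\log E_{i-1}$ has a longer chain than any in $R$ or $\log R$. All roots of $W_i$ therefore lie in the copies of $\log E_{i-1}$, and $\log W_i\cong W_{i-1}$. Similarly, $W_1\cong kR+\log R$ gives $\log W_1\cong\log R$.

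So $E_n$ determines $W_n,\dots,W_1$ and $\log R$, and hence $R$. It also determines $\log E_1\cong A^{\times k}\times R$. This is immediate if $n=1$, and otherwise follows by counting components in formula (2) for $W_2$. Cancelling $R$ gives $A^{\times k}$, which determines $A$ by the Appendix. ∎

## Appendix: Lovász's argument

We recall from [8] why $X\cong Y$ follows from $X\times Z\cong Y\times Z$, and also from $X^{\times k}\cong Y^{\times k}$ with $k\ge1$.

Let $T$ be a finite set with a binary relation. Let $\hom(T,X)$ count the relation-preserving maps $T\to(X,\le)$, and let $\operatorname{inj}(T,X)$ count the injective ones. We have $\hom(T,X\times Z)=\hom(T,X)\hom(T,Z)$, and constant maps show that $\hom(T,Z)>0$. So either hypothesis gives $\hom(T,X)=\hom(T,Y)$ for every $T$.

Sorting maps by their kernels gives
$$\hom(T,X)=\sum_\theta\operatorname{inj}(T/\theta,X),$$
where $\theta$ runs over the partitions of $T$ and $T/\theta$ carries the image relation. Induction on $|T|$ yields $\operatorname{inj}(T,X)=\operatorname{inj}(T,Y)$.

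Taking $T=X$ and $T=Y$ gives injective order-preserving maps in both directions. So $X$ and $Y$ have equally many elements and equally many comparable pairs, and either map is an isomorphism. ∎
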